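\documentclass[10pt, oneside, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abb}{\mathbb{A}}
\newcommand{\rbb}{\mathbb{R}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\pr}{\mathrm{pr}}

\title{A short proof of the equivalence of\\ smooth singular complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The affine spaces $\abb^p$, the simplices $\Delta^p_\sub$ with the sub-diffeology, and Kihara's simplices $\Delta^p$ give three singular complexes $S^\dcal_\aff(X)$, $S^\dcal_\sub(X)$, and $S^\dcal(X)$ of a diffeological space $X$. Kihara proved that the natural maps between them are weak equivalences, so that the third is a fibrant approximation of the other two. We give a short proof of this theorem. The weak equivalences come from one bisimplicial set, which consists of the smooth maps from a product of two simplices to $X$. The required properties of $\Delta^p$ are obtained from explicit formulas and a description of its plots in terms of divisibility. The only substantial result quoted in the proof is the diagonal lemma for bisimplicial sets.
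\end{abstract}

\section{Introduction}

To define the singular complex of a diffeological space $X$, one has to choose a smooth model of the $p$-simplex. Hector \cite{H} chose the set
\[
\Delta^p=\{(x_0,\ldots,x_p)\in\rbb^{p+1}\mid \textstyle\sum x_i=1,\ x_i\ge 0\}
\]
with the sub-diffeology of $\rbb^{p+1}$, which is written $\Delta^p_\sub$. Christensen and Wu \cite{CW} chose the whole hyperplane $\abb^p=\{\sum x_i=1\}$. Kihara \cite{origin} put a finer diffeology on the set $\Delta^p$, designed so that horns can be filled; the symbol $\Delta^p$ is reserved for this space (Definition \ref{simplices}). The resulting complexes are denoted by $S^\dcal_\sub(X)$, $S^\dcal_\aff(X)$, and $S^\dcal(X)$, respectively.

The three complexes were shown to be weakly equivalent in \cite{Kihara}. The purpose of this paper is to give a short and elementary proof of that result. We write $\dcal$ for the category of diffeological spaces and $\scal$ for that of simplicial sets.

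\subsection*{Weak equivalences between $S^\dcal(X)$, $S^\dcal_\sub(X)$, and $S^\dcal_\aff(X)$}

The maps in the following statement are given by restriction along $\Delta^p\xrightarrow{\,id\,}\Delta^p_\sub\hookrightarrow\abb^p$.

\begin{thm}[{\cite[Theorem 1.1]{Kihara}}]\label{main}
For every diffeological space $X$, both of the natural maps
\[
S^\dcal_\aff(X)\longrightarrow S^\dcal_\sub(X)\longrightarrow S^\dcal(X)
\]
are weak equivalences, and $S^\dcal(X)$ is a Kan complex. Thus, $S^\dcal(X)$ is a fibrant approximation of each of the other two complexes.
\end{thm}

As in \cite{Kihara}, the theorem yields the following result, which for $S^\dcal_\aff(X)$ was conjectured in \cite{CW}; see also \cite[Proposition 2.18]{BBP}.

\begin{cor}\label{groups}
For a pointed diffeological space $(X,x)$ and $i\ge0$, there are natural isomorphisms
\[
\pi_i(S^\dcal_\aff(X),x)\cong\pi_i(S^\dcal_\sub(X),x)\cong\pi^\dcal_i(X,x),
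\]
where $\pi^\dcal_i$ denotes the smooth homotopy group.
\end{cor}

\subsection*{Method of proof and earlier work}

Let $f:P^\bullet\to Q^\bullet$ be one of the maps between the three families of simplices. Since the simplices are smoothly contractible, the diagonal lemma shows that the projections induce weak equivalences
\[
\dcal(P^\bullet,X)\longrightarrow\operatorname{diag}\dcal(P^\bullet\times Q^\bullet,X)\longleftarrow\dcal(Q^\bullet,X).
\]
Restriction to the graph of $f$ is a left inverse of the first map, and its composite with the second is $f^\ast$. Hence, $f^\ast$ is a weak equivalence. Apart from this argument, we only have to check the basic properties of $\Delta^p$. They are known from \cite{origin}, where they rest on a study of good neighborhoods of open simplices and of deformations onto horns. We derive them directly from a criterion for plots (Lemma \ref{plots}), so that the proof of Theorem \ref{main} uses no result of \cite{origin} or \cite{Kihara}.

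The proof in \cite{Kihara} proceeds differently. It obtains homology isomorphisms from acyclic models, passes to universal coverings, and then computes the fundamental groups of fibrant approximations of $S^\dcal_\sub(X)$ and $S^\dcal_\aff(X)$ by two separate geometric arguments. The work closest to ours is that of Clough \cite[Section 6.2]{Clough}, who shows by cofinality arguments in an $\infty$-topos that each of the three complexes computes the shape of $X$; for $S^\dcal_\aff$, see also \cite{BBP, Bunk}. The principle that an interval and contractibility suffice for such a comparison belongs to that approach and to Grothendieck's theory of test categories \cite{Mal}. Our argument applies it without introducing the shape, cofinality, or a fibrant replacement.

Several of the ingredients are classical. Collapsing a bisimplicial set in its two directions is the device of Quillen's proof of Theorem A \cite{Q}. The simplicial homotopy in Step 1 of Proposition \ref{comparison} is the usual one (cf.\ \cite{MV}, \cite[Section 2]{BBP}, and \cite[Lemma 4.10]{CW}). The idea of collapsing neighborhoods of faces to obtain a smooth map $\Delta^p_\sub\to\Delta^p$ is Kihara's (see \cite[proof of Theorem 8.6]{smh} and \cite[Section 4]{Kihara}); here it is carried out by a closed formula.

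Section 2 describes the plots of $\Delta^p$ and constructs a contraction. Section 3 sets up the singular complexes and reproves the Kan property. Section 4 contains the bisimplicial argument and the proofs of Theorem \ref{main} and Corollary \ref{groups}.

\section{Diffeological spaces}

In this section, we fix conventions (Section 2.1), determine the plots of $\Delta^p$ (Section 2.2), and contract $\Delta^p$ (Section 2.3).

\subsection{Categories $\dcal$ and $\scal$}

We refer to \cite{IZ} for diffeological spaces. The plots of a subset of $\rbb^n$ with the sub-diffeology are the smooth maps with values in that subset; the intervals $I=[0,1]$ and $[0,1)$ carry this diffeology. The plots of a product are the pairs of plots. The plots of the final diffeology for a jointly surjective family $\varphi_i:Y_i\to Z$ are the maps that are locally of the form $\varphi_i\circ y$ with $y$ a plot of $Y_i$.

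A {\sl smooth homotopy} is a smooth map $Y\times I\to Y'$. We call $Y$ {\sl smoothly contractible} if $1_Y$ is joined to a constant map by a finite sequence of smooth homotopies.

A map in $\scal$ is a weak equivalence if its topological realization is a homotopy equivalence. We use the following textbook result.

\begin{lem}[Diagonal lemma {\cite[Chapter IV, Proposition 1.7]{GJ}}]\label{diagonal}
If a map $V\to W$ of bisimplicial sets gives a weak equivalence $V_{\bullet,q}\to W_{\bullet,q}$ for each $q$, then the map $\operatorname{diag}V\to\operatorname{diag}W$ is a weak equivalence.
\end{lem}

\subsection{Standard simplices $\Delta^p$}

Let $(i)$ be the $i$-th vertex of $\Delta^p$, and let $d^i:\Delta^{p-1}\to\Delta^p$ insert $0$ as the $i$-th coordinate.

\begin{defn}[\cite{origin}]\label{simplices}
For $p\le1$, put $\Delta^p=\Delta^p_\sub$. For $p\ge2$, give $\Delta^p$ the final diffeology for the maps
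\[
\varphi_i:\Delta^{p-1}\times[0,1)\longrightarrow\Delta^p,\qquad \varphi_i(y,t)=(1-t)(i)+t\,d^i(y)\qquad(0\le i\le p).
\]
\end{defn}

Consider nonnegative smooth functions defined near a point $u$ of an open set $U\subset\rbb^n$. We say that $f$ {\sl divides} $g$ at $u$, and write $f\mid g$, if $g=af$ near $u$ for some smooth $a\ge0$. This relation is reflexive and transitive. A finite family of functions is a {\sl chain} at $u$ if, of any two members, one divides the other. Note the following facts:
\begin{itemize}
\item A function that is positive at $u$ divides every function, and every function divides $0$.
\item Multiplication by positive smooth functions does not affect divisibility.
\item If $f\mid g$, then $f+g=(1+a)f$ is a positive multiple of $f$.
\end{itemize}

\begin{lem}\label{plots}
A map $x=(x_0,\ldots,x_p):U\to\Delta^p$ is a plot if and only if the functions $x_0,\ldots,x_p$ are smooth and form a chain at every point of $U$.
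\end{lem}

\begin{proof}
At each point some coordinate is positive, so the chain condition is automatic for $p\le1$. Let $p\ge2$, and argue by induction.

($\Rightarrow$) Locally, $x=\varphi_i(y,t)$ for a plot $(y,t)$. The coordinate $x_i=1-t$ is positive. The others are the functions $ty_j$, which are smooth and form a chain by the induction hypothesis.

($\Leftarrow$) Given $u\in U$, choose $i$ with $x_i(u)>0$. Near $u$, the other coordinates are, in some order,
\[
c_1,\quad c_1c_2,\quad\ldots,\quad c_1c_2\cdots c_p
\]
for smooth functions $c_j\ge0$. Divide the functions $1,c_2,\ldots,c_2\cdots c_p$ by their sum and put them in the corresponding positions. By the induction hypothesis, the result is a plot $y$ of $\Delta^{p-1}$, and $x=\varphi_i(y,1-x_i)$ near $u$.
\end{proof}

For numbers $y_j\ge0$ that are not all zero, we write $[y_0:\cdots:y_p]$ for the point $(y_0,\ldots,y_p)/\sum y_j$ of $\Delta^p$. By the lemma, functions $y_j$ that form a chain at every point and have no common zero define a plot $[y_0:\cdots:y_p]$.

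\subsection{Smooth contractibility of $\Delta^p$}

We contract $\Delta^p$ by first shrinking each set of coordinates that lies a definite distance below all the others. Fix $p\ge1$, put $\epsilon=\frac{1}{3p(p+1)}$, and choose a smooth function $\lambda:\rbb\to I$ equal to $0$ on $(-\infty,\epsilon]$ and to $1$ on $[2\epsilon,\infty)$. With $J$ ranging over the nonempty proper subsets of $\{0,\ldots,p\}$, define smooth functions with values in $I$ by
\[
b_J(x)=\prod_{i\notin J,\ j\in J}\lambda(x_i-x_j),\qquad
w_j(x,t)=\prod_{J\ni j}\bigl(1-t\,b_J(x)\bigr)\qquad(x\in\rbb^{p+1},\ t\in I).
\]

\begin{lem}\label{weights}
Let $z\in\rbb^{p+1}$. The following hold for all $x$ near $z$ and all $t\in I$.
\begin{itemize}
\item[{\rm(1)}] If $z_i\ge z_j$, then $w_j(x,t)=a(x,t)\,w_i(x,t)$ for a smooth function $a\ge0$.
\item[{\rm(2)}] If $z_j=\max_i z_i$, then $w_j(x,t)=1$.
\item[{\rm(3)}] If $z_j=\min_i z_i$ and $\max_i z_i-z_j\ge\frac1{p+1}$, then $w_j(x,1)=0$.
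\end{itemize}
\end{lem}

\begin{proof}
Call $J$ {\sl low} if $z_i>z_j$ for all $i\notin J$ and $j\in J$. If $J$ is not low, then $b_J$ vanishes near $z$, so only low sets contribute to the products $w_j$. If $z_i\ge z_j$, every low set containing $i$ contains $j$, which gives (1). No low set contains the index of a maximal coordinate, which gives (2).

For (3), list the coordinates of $z$ in decreasing order. They fall by at least $3p\epsilon$ in $p$ steps, so one step has size at least $3\epsilon$. The set $J$ of indices after this step contains $j$, and $b_J=1$ near $z$.
\end{proof}

\begin{prop}\label{contractible}
The spaces $\abb^p$, $\Delta^p_\sub$, and $\Delta^p$ are smoothly contractible.
\end{prop}

\begin{proof}
The first two are contracted along straight lines. For $\Delta^p$ with $p\ge1$, put
\[
H(x,t)=[\,w_0(x,t)x_0:\cdots:w_p(x,t)x_p\,],\qquad \psi=H(\cdot,1).
\]
This is well defined by Lemma \ref{weights}(2), and $H(\cdot,0)$ is the identity.

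\smallskip\noindent
Step 1: {\sl $H:\Delta^p\times I\to\Delta^p$ is smooth.} Let $(x,t)$ be a plot, $u$ a point of its domain, and $z=x(u)$. Any two indices can be named $i,j$ so that $z_i\ge z_j$ and $x_i\mid x_j$ at $u$. Indeed, if $z_i>z_j$, then $x_i$ is positive at $u$, and if $z_i=z_j$, then Lemma \ref{plots} applies. By Lemma \ref{weights}(1), $w_i(x,t)x_i\mid w_j(x,t)x_j$. Thus, $H(x,t)$ is a plot by Lemma \ref{plots}.

\smallskip\noindent
Step 2: {\sl $\psi:\Delta^p_\sub\to\Delta^p$ is smooth.} Let $x$ be a plot of $\Delta^p_\sub$ and $z=x(u)$. If $z_j=0$, then $w_j(x,1)x_j$ vanishes near $u$ by Lemma \ref{weights}(3). If $z_j>0$, it is a positive multiple of $w_j(x,1)$, and these functions form a chain by Lemma \ref{weights}(1). Thus, $\psi\circ x$ is a plot of $\Delta^p$.

\smallskip
Every plot of $\Delta^p$ is a plot of $\Delta^p_\sub$. Hence, by Step 2, $(x,t)\mapsto\psi((1-t)x+t(0))$ is a smooth homotopy $\Delta^p\times I\to\Delta^p$ from $\psi$ to a constant map. Together with $H$, it gives the result.
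\end{proof}

\section{Smooth singular complexes}

In this section, we define the three complexes and the maps between them (Section 3.1), and verify that $S^\dcal(X)$ is Kan (Section 3.2).

\subsection{The complexes $S^\dcal(X)$, $S^\dcal_\sub(X)$, and $S^\dcal_\aff(X)$}

A coface map inserts a zero coordinate, and a codegeneracy map replaces two coordinates by their sum. Both operations preserve chains. By Lemma \ref{plots}, $\Delta^\bullet$ is therefore a cosimplicial diffeological space, and we have cosimplicial maps
\begin{equation}\label{maps}
\Delta^\bullet\xrightarrow{\ id\ }\Delta^\bullet_\sub\hookrightarrow\abb^\bullet.
\end{equation}
Applying $\dcal(\cdot,X)$, we obtain the complexes
\[
S^\dcal(X)=\dcal(\Delta^\bullet,X),\qquad S^\dcal_\sub(X)=\dcal(\Delta^\bullet_\sub,X),\qquad S^\dcal_\aff(X)=\dcal(\abb^\bullet,X)
\]
and the maps in Theorem \ref{main}.

\subsection{Fibrancy of $S^\dcal(X)$}

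The next result is \cite[Lemma 9.4(1)]{origin}. It plays no part in the proof of the weak equivalences. We include a direct proof so that the fibrancy assertion of Theorem \ref{main} is also self-contained.

\begin{prop}\label{Kan}
$S^\dcal(X)$ is a Kan complex for every diffeological space $X$.
\end{prop}

\begin{proof}
Let $p\ge1$ and $\Lambda=\{x\in\Delta^p\mid x_j=0\text{ for some }j\ne k\}$. A map $\Lambda_k[p]\to S^\dcal(X)$ amounts to a map of sets $\sigma:\Lambda\to X$ such that $\sigma\circ d^j$ is smooth for every $j\neq k$.

Define $r:\Delta^p\to\Delta^p$ to be the identity on $\Lambda$. For $x\notin\Lambda$, put
\[
m=\Bigl(\sum_{j\ne k}\frac1{x_j}\Bigr)^{-1},\qquad v_k=0,\qquad v_j=\frac{m}{x_j}\quad(j\ne k),
\]
so that $v=(v_0,\ldots,v_p)\in\Delta^p$, and set
\begin{equation}\label{retraction}
r(x)=[y_0:\cdots:y_p],\qquad y_k=x_k+m,\qquad y_j=w_j(-v,1)\,x_j\quad(j\ne k).
\end{equation}
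Let $x$ be a plot of $\Delta^p$ and $u$ a point of its domain. We show that, near $u$, $r\circ x$ is a plot whose $j$-th coordinate vanishes identically for some $j\ne k$. By Lemma \ref{plots}, $r\circ x$ is then locally $d^j$ composed with a plot of $\Delta^{p-1}$. Hence, $\sigma\circ r$ is defined and smooth, and it fills the horn.

\smallskip\noindent
Step 1: {\sl Formula \eqref{retraction} extends over $\Lambda$ along the plot.} By Lemma \ref{plots}, there is an index $l\ne k$ such that $x_l=c_jx_j$ near $u$ for all $j\ne k$, where $c_j\ge0$ is smooth and $c_l=1$. With $c=\sum_{j\ne k}c_j\ge1$, define smooth functions
\[
m=x_l/c,\qquad v_k=0,\qquad v_j=c_j/c\quad(j\ne k).
\]
They satisfy $\sum v_j=1$ and $m=v_jx_j$ for $j\ne k$, so they agree with the previous $m$ and $v$ wherever $x\notin\Lambda$. Where $x\in\Lambda$, we have $m=0$, and so each $j\ne k$ has $x_j=0$ or $v_j=0$. In the latter case, $w_j(-v,1)=1$ by Lemma \ref{weights}(2). Thus, $y=x$ at such points, and \eqref{retraction} describes $r\circ x$ on a whole neighborhood of $u$, with smooth $y_j$.

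\smallskip\noindent
Step 2: {\sl The $y_j$ form a chain at $u$, and one with $j\neq k$ vanishes near $u$.} We apply Lemma \ref{weights} at $z=-v(u)$.
\begin{itemize}
\item If $j\ne k$ and $v_j(u)=0$, then $y_j=x_j$ near $u$ by (2), and $x_j\mid m$.
\item The function $m$ is a positive multiple of $x_l$. Hence, $y_k=x_k+m$ is a positive multiple of $x_k$ if $x_k\mid m$, and of $x_l$ otherwise.
\item If $v_j(u)>0$, then $y_j$ is a positive multiple of $w_j(-v,1)\,m$.
\end{itemize}
The functions of the first two kinds are positive multiples of coordinates of $x$ that divide $m$, so they form a chain of divisors of $m$. Those of the third kind form a chain of multiples of $m$ by (1). Therefore, all the $y_j$ form a chain at $u$. The divisibility relations hold on a neighborhood of $u$, so $r\circ x$ is a plot there. Last, choose $j$ with $v_j(u)$ maximal. Then $j\ne k$ and $v_j(u)-v_k(u)\ge1/p$, so $y_j=0$ near $u$ by (3).
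\end{proof}

\section{Weak equivalences between smooth singular complexes}

In this section, we prove a general comparison result (Section 4.1) and apply it to the maps \eqref{maps} (Section 4.2).

\subsection{Comparison of singular complexes}

Call a cosimplicial diffeological space $P^\bullet$ {\sl admissible} if every $P^p$ is smoothly contractible and there is a smooth map $\tau:P^1\to I$ with $\tau\circ d^1=0$ and $\tau\circ d^0=1$.

\begin{prop}\label{comparison}
Let $f:P^\bullet\to Q^\bullet$ be a map of admissible cosimplicial diffeological spaces. Then $f^\ast:\dcal(Q^\bullet,X)\to\dcal(P^\bullet,X)$ is a weak equivalence for every diffeological space $X$.
\end{prop}

\begin{proof}
Step 1: {\sl If $Y$ is smoothly contractible, then $\pr^\ast:\dcal(P^\bullet,X)\to\dcal(P^\bullet\times Y,X)$ is a weak equivalence.}
Let $h:Y\times I\to Y$ be a smooth homotopy from $h_0$ to $h_1$. To a smooth map $\sigma:P^p\times Y\to X$ and a $p$-simplex $\alpha:[p]\to[1]$ of $\Delta[1]$, assign the smooth map
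\[
P^p\times Y\longrightarrow X,\qquad (a,y)\longmapsto\sigma\bigl(a,\ h(y,\tau(\alpha_\ast a))\bigr).
\]
This commutes with the simplicial operators, since $(\alpha\theta)_\ast=\alpha_\ast\theta_\ast$ for $\theta:[n]\to[p]$. If $\alpha$ is constant with value $0$ or $1$, then so is $\tau\circ\alpha_\ast$. We thus have a simplicial homotopy
\[
\dcal(P^\bullet\times Y,X)\times\Delta[1]\longrightarrow\dcal(P^\bullet\times Y,X)
\]
from $(1\times h_0)^\ast$ to $(1\times h_1)^\ast$.

Now let $Y$ contract to the point $y_0$, and let $\rho$ be restriction to $P^\bullet\times\{y_0\}$. Then $\rho\circ\pr^\ast=1$, and $\pr^\ast\circ\rho$ is joined to the identity by finitely many simplicial homotopies. Hence, the realization of $\pr^\ast$ is a homotopy equivalence.

\smallskip\noindent
Step 2: {\sl The two projections.} Consider the bisimplicial set $W_{p,q}=\dcal(P^p\times Q^q,X)$. The projections to $P^p$ define a map to $W$ from the bisimplicial set $(p,q)\mapsto\dcal(P^p,X)$. For each fixed $q$, it is a weak equivalence by Step 1 with $Y=Q^q$. By Lemma \ref{diagonal}, and by the same argument with $P^\bullet$ and $Q^\bullet$ interchanged, both maps
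\[
\dcal(P^\bullet,X)\xrightarrow{\ \pr_P^\ast\ }\operatorname{diag}W\xleftarrow{\ \pr_Q^\ast\ }\dcal(Q^\bullet,X)
\]
are weak equivalences.

\smallskip\noindent
Step 3: {\sl The graph of $f$.} The maps $g=(1,f):P^p\to P^p\times Q^p$ induce a simplicial map $g^\ast:\operatorname{diag}W\to\dcal(P^\bullet,X)$ with
\[
g^\ast\circ\pr_P^\ast=1,\qquad g^\ast\circ\pr_Q^\ast=f^\ast.
\]
By Step 2, the first equation shows that $g^\ast$ is a weak equivalence, and the second then shows that $f^\ast$ is one.
\end{proof}

\begin{rem}
Every map and homotopy in this proof is given by precomposition. Hence, Proposition \ref{comparison} remains true if $\dcal(\cdot,X)$ is replaced by any contravariant functor from $\dcal$ to sets.
\end{rem}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{groups}}

\begin{proof}[Proof of Theorem \ref{main}]
The cosimplicial spaces $\Delta^\bullet$, $\Delta^\bullet_\sub$, and $\abb^\bullet$ are admissible: their terms are smoothly contractible by Proposition \ref{contractible}, and in each case we can take $\tau(x_0,x_1)=\sin^2(\pi x_1/2)$. Proposition \ref{comparison}, applied to the two maps in \eqref{maps}, gives the two weak equivalences. The complex $S^\dcal(X)$ is Kan by Proposition \ref{Kan}.
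\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The homotopy groups of a simplicial set are those of its realization, so Theorem \ref{main} identifies the first two terms with $\pi_i(S^\dcal(X),x)$. By \cite[Theorem 1.4]{origin}, there is a natural bijection $\pi^\dcal_i(X,x)\to\pi_i(S^\dcal(X),x)$ for $i\ge0$, which is a group isomorphism for $i>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} D. Berwick-Evans, P. Boavida de Brito, and D. Pavlov, \emph{Classifying spaces of infinity-sheaves}, arXiv:1912.10544.

\bibitem{Bunk} S. Bunk, \emph{The $\rbb$-local homotopy theory of smooth spaces}, arXiv:2007.06039.

\bibitem{CW} J. D. Christensen and E. Wu, \emph{The homotopy theory of diffeological spaces}, New York J. Math. 20 (2014), 1269--1303.

\bibitem{Clough} A. Clough, \emph{The homotopy theory of differentiable sheaves}, arXiv:2309.01757.

\bibitem{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Progr. Math. 174, Birkh\"auser, 1999.

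\bibitem{H} G. Hector, \emph{G\'eom\'etrie et topologie des espaces diff\'eologiques}, in: Analysis and Geometry in Foliated Manifolds (Santiago de Compostela, 1994), World Scientific, 1995, 55--80.

\bibitem{IZ} P. Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.

\bibitem{origin} H. Kihara, \emph{Model category of diffeological spaces}, J. Homotopy Relat. Struct. 14 (2019), 51--90; arXiv:1605.06794.

\bibitem{smh} H. Kihara, \emph{Smooth homotopy of infinite-dimensional $C^\infty$-manifolds}, arXiv:2002.03618.

\bibitem{Kihara} H. Kihara, \emph{Smooth singular complexes and diffeological principal bundles}, Algebr. Geom. Topol. 24 (2024), 1913--1951; arXiv:2202.00131.

\bibitem{Mal} G. Maltsiniotis, \emph{La th\'eorie de l'homotopie de Grothendieck}, Ast\'erisque 301 (2005).

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\abb^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

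\bibitem{Q} D. Quillen, \emph{Higher algebraic $K$-theory: I}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\end{thebibliography}

\end{document}
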